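\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cn}[1]{\textup{\textbf{(#1)}}}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{Producing circle patterns via polar lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study circle patterns on the sphere with exterior intersection angles in $[0,\pi)$. We show that a convex triangulated pattern is always determined by its angles. We give three necessary conditions on the angles, and prove that they are sufficient when no edge is flippable. No flippable pair of triangles can be allowed in this statement. As consequences, the patterns in Zhou's extension of the Koebe-Andreev-Thurston Theorem are globally rigid, and his conjectured generalization of Andreev's Theorem in terms of Whitehead circuits holds.

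\medskip
\noindent{\bf Mathematics Subject Classifications (2020):} 52C26, 52C25, 51M10.
\end{abstract}

\section{Introduction}

Let $\T$ be a simplicial triangulation of the sphere with vertices $V$, edges $E$ and triangles $F$, and let $\Theta:E\to[0,\pi)$. A circle pattern is a family $\mathcal P=\{D_v\}_{v\in V}$ of closed disks on $\Sp$. It \textbf{realizes} $(\T,\Theta)$ if $D_u$ and $D_v$ meet at exterior intersection angle $\Theta(uv)$ for every edge $uv$, where the angle $0$ means external tangency. We call $\mathcal P$ \textbf{regular} if its contact graph is the $1$-skeleton of $\T$ and it is irreducible, that is, no proper subfamily covers $\Sp$. Uniqueness always means uniqueness up to M\"obius transformations, which may reverse orientation. A \textbf{circuit} is a simple closed curve made of edges of $\T$.

Which data can be realized, and in how many ways? For $\Theta\le\pi/2$ the answer is the Koebe-Andreev-Thurston Theorem~\cite{Koebe,Andreev,Thurston}. Obtuse angles were treated by Rivin~\cite{Rivin} and Bao-Bonahon~\cite{BB} when the associated hyperbolic polyhedron has no finite vertex. Rivin-Hodgson~\cite{RH} classified compact polyhedra by their polar metrics (see also~\cite{CD,Schlenker}), but the combinatorics cannot in general be read off from the metric. The existence theorems of~\cite{GHZ,JLZ} allow obtuse angles and leave non-adjacent disks uncontrolled. The result closest to ours is the following~\cite[Theorem 1.4]{Zhou}.

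\begin{theorem}[Zhou]\label{T-Zhou}
Suppose $|V|>4$ and $\Theta$ satisfies these conditions:
\begin{itemize}
\item[\cn{c1}] $\Theta(e_1)+\Theta(e_2)<\Theta(e_3)+\pi$ for the edges of any triangle of $\T$, in any order.
\item[\cn{c2}] $\Theta(e_1)+\Theta(e_2)\le\pi$ for any arc $e_1e_2$ with non-adjacent ends. If $|V|=5$, at least one of these inequalities is strict.
\item[\cn{c3}] $\sum\Theta(e)<\pi$ along any $3$-circuit that separates vertices.
\item[\cn{c4}] $\sum\Theta(e)<2\pi$ along any $4$-circuit that separates vertices.
\end{itemize}
Then some regular pattern realizes $(\T,\Theta)$.
\end{theorem}

Zhou showed that there are finitely many such patterns for almost every $\Theta$, and asked whether there is always just one. This is known when every triangle has angle sum greater than $\pi$~\cite{Zhou2}, and under an additional cosine inequality on every triangle (see~\cite[Remark 1.7]{Zhou}). That inequality is also assumed in the rigidity theorems of~\cite{GJYZ} for infinite patterns. Bowers-Bowers-Lutz~\cite{BBL}, extending~\cite{BBP}, proved the rigidity of strictly convex inversive distance packings which are proper and have an orthocircle for every triangle. In our setting the last assumption means that every angle sum is less than $\pi$. Zhou also conjectured that, for compact polyhedra, \cn{c2} can be replaced by weaker conditions on circuits~\cite[Conjecture 5.1]{Zhou}.

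We settle both problems in a wider class of patterns. If $D_v$ has center $z_v$ and radius $r_v$, put
\[
P=\{p\in\R^3:\ p\cdot z_v\le\cos r_v\ \text{ for all }v\in V\}.
\]
We call $\mathcal P$ \textbf{convex} if, after a M\"obius transformation, $P$ is a compact polytope dual to $\T$ and the relative interior of each of its edges meets the closed unit ball. The part $Q$ of $P$ in the open ball is then a hyperbolic polyhedron in the Klein model, with dihedral angles $\Theta$. Finite, ideal and hyperideal vertices may occur together.

Define the \textbf{polar length} of an edge by $\ell(e)=\pi-\Theta(e)$, and extend it additively to paths. Condition \cn{c1} is the strict triangle inequality for $\ell$. Assuming it, we call a triangle \textbf{finite}, \textbf{ideal} or \textbf{hyperideal} according as its perimeter is less than, equal to or greater than $2\pi$. We regard a finite triangle as the spherical triangle with sides $\ell$, and an ideal one as a hemisphere with three angles $\pi$. Their angles are called \textbf{polar angles}. A hyperideal triangle is given infinite area. An edge is \textbf{flippable} if its two triangles are finite and form a strictly convex quadrilateral, that is, at each end of the edge their polar angles have sum less than $\pi$. This depends on five values of $\Theta$ only. Our main results are the next two theorems.

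\begin{theorem}\label{T-main}
If a convex pattern realizes $(\T,\Theta)$, then $\Theta$ satisfies \cn{c1} and the following:
\begin{itemize}
\item[\cn{n1}] If no triangle at a vertex $v$ is hyperideal, the sum $\sigma(v)$ of the polar angles at $v$ exceeds $2\pi$.
\item[\cn{n2}] If a circuit $\Gamma$ has $\ell(\Gamma)\le2\pi$, one of the two regions bounded by $\Gamma$ has area at most $2\pi$.
\end{itemize}
Conversely, if \cn{c1}, \cn{n1}, \cn{n2} hold and no edge is flippable, then a convex pattern realizes $(\T,\Theta)$.
\end{theorem}

\begin{theorem}\label{T-rigid}
For every $\T$ and every $\Theta:E\to[0,\pi)$, at most one convex pattern realizes $(\T,\Theta)$.
\end{theorem}

A circuit is \textbf{prismatic} if no two of its edges lie in one triangle. The boundary of the union of two adjacent triangles $abc$, $acd$ is a \textbf{Whitehead circuit}, and it is \textbf{essential} if $b,d$ are not adjacent. Theorem~\ref{T-main} contains the following linear criterion.

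\begin{theorem}\label{T-linear}
Suppose $|V|>4$ and $\Theta:E\to[0,\pi)$ satisfies \cn{c1} and the following:
\begin{itemize}
\item[\cn{a2}] $\sum\Theta(e)\le2\pi$ along any essential Whitehead circuit. If $|V|=5$, at least one of these inequalities is strict.
\item[\cn{a3}] $\sum\Theta(e)<(s-2)\pi$ along any prismatic circuit with $s$ edges.
\end{itemize}
Then exactly one convex pattern realizes $(\T,\Theta)$. If every triangle has $\sum\Theta(e)>\pi$, then $Q$ is compact. Thus Conjecture 5.1 of~\cite{Zhou} is true.
\end{theorem}

For regular patterns we obtain uniqueness without using \cn{c2} or \cn{c4}.

\begin{theorem}\label{T-regular}
Suppose $|V|>4$. Under \cn{c1} and \cn{c3}, at most one regular pattern realizes $(\T,\Theta)$, and neither condition can be dropped. Under \cn{c1}--\cn{c4} there is exactly one.
\end{theorem}

One would like to delete the hypothesis on flippable edges, or to describe the angles of all regular patterns by linear inequalities. Neither is possible. (For compact polyhedra, non-linear phenomena were found by D\'{\i}az~\cite{Diaz}.)

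\begin{theorem}\label{T-sharp}
\begin{itemize}
\item[$(i)$] Any five angles on two adjacent triangles which make the common edge flippable extend to data $(\T,\Theta)$ that satisfy \cn{c1}, \cn{n1}, \cn{n2}, have no other flippable edge, and are realized by no convex pattern.
\item[$(ii)$] Let $\T$ be the bipyramid with apexes $u,v$ and equator $w_0,\dots,w_m$, where $m\ge3$. Let $\Theta(uw_0)=a$, $\Theta(vw_0)=b$, and $\Theta=0$ elsewhere. A regular pattern realizes $(\T,\Theta)$ if and only if
\begin{equation}\label{E-bip}
(m-1)(\cos a+\cos b)+4\cos\frac a2\cos\frac b2>0.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The data in $(ii)$ always satisfy \cn{c1}, \cn{c3}, \cn{c4}, and \eqref{E-bip} fails for large $m$ whenever $a+b>\pi$. So no further pair of angles can be allowed in \cn{c2}. For the octahedron, $m=3$, the boundary of \eqref{E-bip} is an analytic arc from $(0,\pi)$ to $(\pi,0)$ which misses $(\pi/2,\pi/2)$. Hence no finite Boolean combination of linear inequalities describes the angles of regular octahedral patterns.
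\end{remark}

Here is an outline of the proofs. For rigidity, we cover the interstices of two patterns by congruent families of small disks. This reduces the problem to compact polyhedra, where~\cite{RH} applies. For existence, we replace $\ell$ by $\min\{\lambda\ell,\pi\}$. The hypotheses persist for all $\lambda\ge1$, and for large $\lambda$ the solution is Koebe's packing. We then decrease $\lambda$ to $1$. Condition \cn{n2} keeps disks from shrinking, while \cn{n1} and the absence of flippable edges keep edges from collapsing. Stretching a polar metric is a device of Rivin-Hodgson~\cite{RH}, and a deformation starting from a tangency packing was used by Bowers~\cite{Bowers}. The plan of first finding a limit pattern and then improving it follows Zhou~\cite{Zhou}.

Section~\ref{S-2} contains preliminaries. Section~\ref{S-3} proves rigidity and necessity, and Section~\ref{S-4} proves existence. The last three theorems are derived in Section~\ref{S-5}. Section~\ref{S-6} lists some questions, and the appendix states the classical results that we quote.

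\section{Preliminaries}\label{S-2}

\subsection{Polar lengths}

Call $\Theta$ \textbf{admissible} if it satisfies \cn{c1}, \cn{n1}, \cn{n2} and has no flippable edge. Suppose a circuit bounds a region $\Omega$ made of finite triangles, with inner angle $\theta(v)$ at each boundary vertex $v$. The Gauss-Bonnet Formula reads
\begin{equation}\label{E-GB}
\Area(\Omega)=2\pi+\sum_{v\in\operatorname{int}\Omega}\big(\sigma(v)-2\pi\big)+\sum_{v\in\partial\Omega}\big(\theta(v)-\pi\big).
\end{equation}

\begin{lemma}\label{L-small}
Assume \cn{c1} and \cn{n1}. Let $\Omega$ be a region bounded by a circuit, of area at most $2\pi$, which is not a single ideal triangle. Then all its triangles are finite, and $\theta(v)<\pi$ at some boundary vertex.
\end{lemma}

\begin{proof}
A triangle which is not finite has area at least $2\pi$, and this gives the first claim. If $\theta\ge\pi$ everywhere, then \eqref{E-GB} and \cn{n1} show that $\Omega$ has no interior vertex. But then some boundary vertex lies in only one triangle of $\Omega$, and $\theta<\pi$ there.
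\end{proof}

For $\lambda\ge1$ put $\ell_\lambda=\min\{\lambda\ell,\pi\}$ and $\Theta_\lambda=\pi-\ell_\lambda$. Note that $(\Theta_\lambda)_\mu=\Theta_{\lambda\mu}$.

\begin{lemma}\label{L-stretch}
If $\Theta$ is admissible, so is $\Theta_\lambda$ for every $\lambda\ge1$.
\end{lemma}

\begin{proof}
The strict triangle inequalities clearly persist. They show that a triangle with a side of length $\pi$ is hyperideal. So a triangle which is not hyperideal for $\ell_\lambda$ is finite for $\ell_\mu$ when $1\le\mu<\lambda$, and has sides $\mu a,\mu b,\mu c$. With $s=(a+b+c)/2$, its angle $\alpha$ opposite to the first side satisfies
\[
\sin^2\frac\alpha2=\frac{\sin\mu(s-b)}{\sin\mu c}\cdot\frac{\sin\mu(s-c)}{\sin\mu b}\qquad(1\le\mu\le\lambda).
\]
Both factors increase with $\mu$, because $s-b<c$, $s-c<b$ and $t\cot t$ decreases on $(0,\pi)$. Hence \cn{n1} persists and no edge becomes flippable.

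Now let $\ell_\lambda(\Gamma)\le2\pi$. Then $\ell_\mu(\Gamma)<2\pi$ for $\mu<\lambda$, since some edge of $\Gamma$ has $\ell_\lambda<\pi$. Let $\Omega$ be a region given by \cn{n2} for $\ell$, and let $A(\mu)$ be its area for $\ell_\mu$. The set $S=\{\mu\in[1,\lambda]:A(\mu)\le2\pi\}$ is closed and contains $1$. If $\mu\in S$ and $\mu<\lambda$, all triangles of $\Omega$ are finite by Lemma~\ref{L-small}, and Theorem~\ref{A-Bol} gives $A(\mu)\ne2\pi$. So $S$ contains a neighborhood of $\mu$ in $[1,\lambda]$. It follows that $\lambda\in S$.
\end{proof}

\subsection{Three-circle configurations}

We use Minkowski space $\R^{3,1}$, with $\ip xy=-x_0y_0+x_1y_1+x_2y_2+x_3y_3$, and identify $p\in\R^3$ with the ray through $(1,p)$. The open unit ball is $\HH$, its center is $o=(1,0,0,0)$, and the closed ball consists of the future causal rays. The disk $D_v$ has the unit \textbf{normal} $n_v=(\cos r_v,z_v)/\sin r_v$. We write $\Pi_v$ for the plane $\ip\cdot{n_v}=0$, and $B_v$ for the \textbf{cap} $\ip\cdot{n_v}\ge0$ of the closed ball. Thus $D_v=B_v\cap\Sp$.

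Disks meeting at angle $\Theta$ have $\ip{n_u}{n_v}=-\cos\Theta$. Two disks are disjoint exactly when $n_u+n_v$ is future timelike. They are externally tangent exactly when it is future null, and then it is their common point.

\begin{lemma}\label{L-three}
Let three disks with normals $n_1,n_2,n_3$ meet pairwise at angles $\Theta_1,\Theta_2,\Theta_3$, where $\Theta_i$ belongs to the pair that omits $i$. Assume the inequalities \cn{c1}, which are automatic if $\sum\Theta_i<\pi$. Let $G$ be the Gram matrix of the normals.
\begin{itemize}
\item[$(i)$] If $\sum\Theta_i>\pi$, then $G$ is positive definite.
\item[$(ii)$] If $\sum\Theta_i=\pi$, then the positive vector $(\sin\Theta_i)$ spans $\ker G$. So $\xi=\sum\sin\Theta_i\,n_i$ is orthogonal to each $n_i$, and is null or zero.
\item[$(iii)$] If $\sum\Theta_i<\pi$, then $G$ has signature $(2,1)$, and some positive combination of the $n_i$ is timelike.
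\end{itemize}
\end{lemma}

\begin{proof}
With $2S=\sum\Theta_i$ one has $\det G=-4\cos S\prod\cos(S-\Theta_i)$, which has the sign of $2S-\pi$. In the first two cases \cn{c1} makes all the angles positive, so the principal $2\times2$ minors are positive. This gives the signatures. The kernel in $(ii)$ comes from the addition formula for the sine. In $(iii)$, increase each $\Theta_i$ to $\Theta_i'$ with $\sum\Theta'_i=\pi$, and put $c_i=\sin\Theta_i'$. Then $c^tGc<c^tG'c=0$.
\end{proof}

\subsection{Convex patterns}

Let $C$ be the convex cone generated by the normals of a pattern, and put
\[
K=\{x:\ip x{n_v}\le0\text{ for }v\in V\},\qquad K_f=\{x:\ip x{n_v}\le0\text{ for }v\in f\}\quad(f\in F).
\]
The vector $o$ is interior to $C$ exactly when $x_0>0$ on $K\setminus\{0\}$. So a pattern is convex if and only if $K$ is the cone over a polytope dual to $\T$, the relative interior of each edge meets the closed ball, and $C$ contains a future timelike vector. In that case $x_f$ denotes the vertex dual to $f$, or a vector on its ray.

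\begin{lemma}\label{L-crit}
A pattern is convex if and only if $C$ contains a future timelike vector and, for each edge $e=uv$, some point $y_e$ of the closed ball lies on $\Pi_u\cap\Pi_v$ and outside all the other caps.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, $\sum_ey_e$ satisfies all the inequalities of $K$ strictly, and $\sum_{e\ni v}y_e$ gives equality only for $v$. So $K$ has dimension four and has one facet for each $v$. The points $y_e$ show that the adjacency graph of the facets contains the $1$-skeleton of $\T$. If $K$ contained a line, each facet would have at most two neighbors. So $K$ is the cone over a $3$-polytope, and the graph is planar. The $1$-skeleton of $\T$ is a maximal planar graph with a unique embedding, so the polytope is dual to $\T$.
\end{proof}

\begin{lemma}\label{L-vertex}
Let a convex pattern realize $(\T,\Theta)$. Then \cn{c1} and \cn{n1} hold, and $x_f$ is timelike, null or spacelike according as $f$ is finite, ideal or hyperideal.
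\end{lemma}

\begin{proof}
If $x_f\in\HH$, the three normals of $f$ span a spherical triangle with sides $\ell$ in the tangent space at $x_f$. Its angles are the exterior angles of the faces of $Q$ at $x_f$. If $x_f\in\Sp$, the three edges at $x_f$ enter the open ball, and a horosphere cuts $K_f$ in a Euclidean triangle with angles $\Theta$.

If $x_f$ is spacelike, the three planes of $f$ are orthogonal to the plane $\Sigma_f=x_f^\perp\cap\HH$. The orthogonal projections to $x_f^\perp$ of the three points $y_e$ with $e\subset f$ are future causal. So $K_f\cap\HH$ is the prism over a triangle $\tau_f\subset\Sigma_f$, possibly with ideal vertices, whose angles are $\Theta$. Their sum is less than $\pi$.

This proves \cn{c1} and the trichotomy. If no triangle at $v$ is hyperideal, the face of $Q$ in $\Pi_v$ has area $\sigma(v)-2\pi$, which proves \cn{n1}.
\end{proof}

Let $N_f$ be the set of combinations of the normals of $f$ with positive coefficients. Then
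\begin{equation}\label{E-pos}
\Sigma_f\subset N_f\quad\text{for every hyperideal }f.
\end{equation}
Indeed, if $w=\sum c_vn_v\in\Sigma_f$ and $e$ is the edge of $f$ opposite to $v$, then $c_v\ip{y_e}{n_v}=\ip{y_e}w<0$, while $\ip{y_e}{n_v}\le0$. The points where the three edges from such a vertex $x_f$ first meet $\Sp$ are called the \textbf{corners} of $f$.

The next lemma rests on infinitesimal rigidity, as in~\cite{Bowers,BBL}.

\begin{lemma}\label{L-open}
A convex pattern realizing $(\T,\Theta)$ extends to a continuous family of convex patterns realizing $(\T,\Theta')$, for all $\Theta'\in[0,\pi)^E$ near $\Theta$.
\end{lemma}

\begin{proof}
Consider the map sending $(n_v)_{v\in V}$ to the numbers $\ip{n_v}{n_v}$ for $v\in V$ and $\ip{n_u}{n_v}$ for $uv\in E$. A relation among their differentials has the form $\omega_vn_v+\sum_u\omega_{uv}n_u=0$ for all $v$, with $\omega_{uv}=\omega_{vu}$. Rescale the $n_v$ to points $q_v$ of an affine section of $C$, which is a convex simplicial polytope. After rescaling the coefficients, the relation becomes $\sum_u\omega'_{uv}(q_u-q_v)=0$. It is trivial by Theorem~\ref{A-Dehn}. So the map is a submersion, and we can choose normals with the required products continuously in $\Theta'$.

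We check the conditions of Lemma~\ref{L-crit}. The one on $C$ persists, since $C$ has timelike interior points. If $\Theta(e)>0$, we can take $y_e$ in the open ball and move it slightly. If $\Theta(e)=0$, take the point of the new line $\Pi_u\cap\Pi_v$ nearest to $o$. It is near $y_e$, and it lies in the closed ball because $|\ip{n_u}{n_v}|\le1$. Tangencies are external because $Q$ has interior points.
\end{proof}

\section{Rigidity and necessary conditions}\label{S-3}

\subsection{Closing the interstices}

Call $\Theta$ \textbf{generic} if $\Theta>0$ and no triangle is ideal. For any $\Theta$, the function $\pi-(1-\varepsilon)\ell$ is generic for small $\varepsilon>0$. Given a convex pattern and a hyperideal triangle $f$, put $U_f=\{y:\ip y{x_f}>0\}$ and $I_f=K_f\cap U_f\cap\Sp$.

\begin{lemma}\label{L-inter}
If $\Theta$ is generic, then $P\cap\Sp$ is the disjoint union of the compact sets $I_f$, and $I_f$ misses $\Pi_v$ for $v\notin f$.
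\end{lemma}

\begin{proof}
Assume $P$ is compact. The corners of $f$ are interior points of edges and lie in $U_f$. Their plane cuts off $P$ a tetrahedron $\Delta_f\subset U_f$ with apex $x_f$, which misses $\Pi_v$ for $v\notin f$. All other vertices and corners lie strictly beyond this plane, so these tetrahedra are disjoint. What remains of $P$ is the convex hull of the corners and the finite vertices, and it meets $\Sp$ only in the corners. A ray of $K_f$ from $x_f$ first meets $\Sp$ no later than it meets the base of $\Delta_f$. Hence $\Delta_f\cap\Sp=I_f$.
\end{proof}

\begin{lemma}\label{L-cap}
Let convex patterns $\mathcal P,\mathcal P'$ realize the same generic $(\T,\Theta)$. Then $Q,Q'$ can be cut down to compact trivalent polyhedra $\hat Q,\hat Q'$ with the same combinatorics and the same dihedral angles. Their dual triangulation is obtained by subdividing the hyperideal triangles of $\T$, and each subdivided triangle has area at least $2\pi$.
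\end{lemma}

\begin{proof}
For hyperideal $f$, scale $x_f$ and $x_f'$ to unit length. Since the Gram matrices agree, a Lorentz transformation $g_f$ takes $x_f$ to $x'_f$ and $n_v$ to $n'_v$ for $v\in f$. It preserves the future cone by \eqref{E-pos}, so $g_f(I_f)=I'_f$.

Fix the points $y_e,y'_e$ in the open ball. Cover each $I_f$ by the interiors of finitely many small disks that meet it. By Lemma~\ref{L-inter} we may assume that their caps lie in $U_f$ and miss the planes $\Pi_v$ with $v\notin f$, the points $y_e$, and the caps chosen for other triangles. We may assume the same for their images under $g_f$, with respect to $\mathcal P'$. After a perturbation, no four among the new planes for $f$ and the three planes of $f$ are concurrent.

Cut these caps off $Q$, and their images off $Q'$. The resulting polyhedra are compact and keep a part of every edge. The vertices of $\hat Q$ are the finite vertices of $Q$ together with, for each $f$, the vertices created in the ball when the caps for $f$ are cut off $K_f$. The map $g_f$ matches the latter with those of $\hat Q'$. So $\hat Q,\hat Q'$ are trivalent, with the same incidences and angles. The new faces for $f$ meet only each other and the three faces of $f$, so they subdivide $f$.

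Let $f=uvw$. The inner angle $\theta(v)$ of the subdivided triangle is the total exterior angle of the chain of new vertices in $\Pi_v$ between the edges $uv$ and $vw$. This chain lies in $U_f$. Join its ends to $\Sigma_f$ along the lines of these two edges, and close it by a side of $\tau_f$. This adds two right angles, so Lemma~\ref{A-Fenchel} gives $\theta(v)\ge\pi$. Now apply \eqref{E-GB} and condition \cn{n1} for $\hat Q$.
\end{proof}

\subsection{Reduction to compact polyhedra}

The passage to the limit in the next proof is modeled on~\cite{BBL}.

\begin{proof}[\textbf{Proof of Theorem~\ref{T-rigid}}]
If $\Theta$ is generic, $\hat Q$ and $\hat Q'$ are congruent by Theorem~\ref{A-RH}. The congruence takes each $n_v$ to $n_v'$. In general, use Lemma~\ref{L-open} to approximate $\mathcal P$ and $\mathcal P'$ by convex patterns with equal generic angles. In the limit, $\ip{n_u}{n_v}=\ip{n'_u}{n'_v}$ for all $u,v\in V$. The normals span $\R^{3,1}$, so a Lorentz transformation takes each $n_v$ to $n'_v$. It preserves the future cone, because $K$ and $K'$ contain future timelike vectors and no past ones.
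\end{proof}

\begin{proof}[\textbf{Proof of necessity in Theorem~\ref{T-main}}]
By Lemma~\ref{L-vertex}, only \cn{n2} remains. Suppose first that $\Theta$ is generic and $\ell(\Gamma)<2\pi$. The polar metric of $\hat Q$ is CAT$(1)$ by Theorem~\ref{A-RH}. By Theorem~\ref{A-Resh}, $\Gamma$ contracts within a set of area less than $2\pi$. This set contains one of the two regions bounded by $\Gamma$, since $\Gamma$ is not contractible in the complement of two points that it separates. By Lemma~\ref{L-cap} that region consists of finite triangles of $\T$.

In general, Lemma~\ref{L-open} lets us apply this to $(1-\varepsilon)\ell$. The same region occurs for a sequence $\varepsilon\to0$. In the limit it has no hyperideal triangle and has area at most $2\pi$.
\end{proof}

\section{Existence of convex patterns}\label{S-4}

The main work is the following compactness statement.

\begin{proposition}\label{P-closed}
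Let $\Theta$ be admissible, and let $\lambda_k>1$ tend to $1$. If each $(\T,\Theta_{\lambda_k})$ is realized by a convex pattern $\mathcal P^k$, then so is $(\T,\Theta)$.
\end{proposition}

Objects belonging to $\mathcal P^k$ carry the superscript $k$, and we pass to subsequences freely. The words finite, ideal and hyperideal refer to $\Theta$. For large $k$, the vertex $x_f^k$ lies in $\HH$ if $f$ is finite, and is spacelike otherwise.

If all triangles are ideal, \cn{n2} says that every circuit not bounding a triangle is longer than $2\pi$, and Theorem~\ref{A-Rivin} gives the pattern. We exclude this case from now on. Fix a triangle $f_0$ which is hyperideal if possible, and finite otherwise.

\subsection{Normalization}

\begin{lemma}\label{L-norm}
After M\"obius transformations, the following hold:
\begin{itemize}
\item[\cn{x1}] $o$ is interior to $C^k$, so $P^k$ is compact.
\item[\cn{x2}] The three normals of $f_0$ converge.
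\item[\cn{x3}] The hyperbolic distance from $o$ to $Q^k$ is bounded.
\item[\cn{x4}] For each ideal $f$, there are points of $Q^k$, converging in $\HH$, whose distance from one of the planes of $f$ is bounded away from $0$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Case 1}, $f_0$ is hyperideal. The Gram matrices of the unit vector $x^k_{f_0}$ and the normals of $f_0$ have a non-degenerate limit. So we can make these four vectors converge to a basis. By \eqref{E-pos}, there are interior points of $C^k$ arbitrarily near any point of $\Sigma^k_{f_0}$. Moving a convergent sequence of such points to $o$ gives \cn{x1} and \cn{x2}.

The three corners of $f_0$ have distinct limits, since no null vector is orthogonal to the three limit normals. So $Q^k$ contains ideal triangles with a non-degenerate limit, which gives \cn{x3}. Two planes of an ideal $f$ meet at an angle bounded away from $0$ and $\pi$. They cannot both tend to the plane of that limit triangle, which gives \cn{x4}.

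\textbf{Case 2}, no triangle is hyperideal. Then $\Theta_{\lambda_k}$ is generic for large $k$. Put $x^k_{f_0}$ at $o$, which gives \cn{x2} and \cn{x3}. Let $f$ be ideal. The angles of $\tau_f^k$ tend to those of a Euclidean triangle. So its diameter $\varepsilon_k$ tends to $0$, and its inradius is comparable to $\varepsilon_k$. Define the depth of a point as its signed distance from $\Sigma_f^k$, positive on the side away from $x_f^k$.

We claim that $Q^k$ contains a point $y^k$ of depth $M_k$ with
\begin{equation}\label{E-depth}
\varepsilon_k\sinh M_k\ge\delta,
\end{equation}
where $\delta>0$ does not depend on $k$. If there is another ideal triangle $g$, then $I_g^k$ lies in $K_f^k$ and misses $I_f^k$. So it lies in the mirror image of $I_f^k$ in $\Sigma^k_f$, and the depth is unbounded above on $Q^k$.

Otherwise take $v\in f$. By \cn{n1}, the exterior angles at the finite vertices of the face in $\Pi_v^k$ have sum at least $\pi+\delta$, for some $\delta>0$. Cut this face by a segment far out in $U_f^k$, leaving a compact polygon $R$. Let $R'$ be the quadrilateral between this segment and the side of $\tau_f^k$ in $\Pi^k_v$. It has two right angles and shares its other two angles with $R$, so $\Area(R)-\Area(R')\ge\delta$. But $R\setminus R'$ is the part of the face of positive depth. Its area is at most $\varepsilon_k\sinh M_k$, where $M_k$ is the greatest depth on the face. This proves \eqref{E-depth}.

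Let $s_k$ be the depth of $o$. We claim that $\varepsilon_ke^{s_k}$ is bounded away from $0$. Suppose it tends to $0$, and drop the index $k$. Let $d\le\varepsilon$ be the distance between the projections of $o$ and $y$ to $\Sigma_f$. The angle $\beta$ at $o$ between the direction of increasing depth and the direction of $y$ satisfies
\[
\tan\beta=\frac{\sinh d}{\tanh M\cosh s-\cosh d\sinh s},
\]
and $\cos\beta$ has the sign of the denominator. By \eqref{E-depth}, the denominator is $e^{-s}+O(\varepsilon^2\cosh s)=e^{-s}(1+o(1))$. Hence $\beta\to0$. But $Q^k$ also contains the ray from $o$ toward $x^k_f$, which has the direction of decreasing depth. So the tangent cone of $Q^k$ at $o$ contains almost opposite unit vectors. This is impossible, because it converges to a pointed trihedral cone by Lemma~\ref{L-three}$(i)$.

In particular $s_k\to\infty$, so $\ip o{x^k_f}<0$. The same inequality is trivial for finite $f$, and \cn{x1} follows. Finally, the projection of $o$ is at distance at least the inradius $\rho_k$ from the line of some side of $\tau^k_f$. The distance from $o$ to the corresponding plane has hyperbolic sine at least $\cosh s_k\sinh\rho_k$, and \cn{x4} follows.
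\end{proof}

\subsection{The limit pattern}

\begin{lemma}\label{L-radii}
Along a subsequence, all the normals $n_v^k$ converge.
\end{lemma}

\begin{proof}
Let $z_v^k\to z_v$ and $r_v^k\to r_v$. By \cn{x3}, $r_v<\pi$. Suppose some $r_v$ vanishes, and let $A$ be the vertex set of a component of the subgraph induced on $\{v:r_v=0\}$. The disks of $A$ tend to one point $p$, and the limit circle of each neighbor of $A$ passes through $p$. By \cn{x2}, $A$ misses $f_0$.

\textbf{Step 1}, a short circuit. We use Thurston's angle count~\cite[Chap.~13]{Thurston}. By \cn{x1}, the normal fan of $P^k$ is a geodesic triangulation of $\Sp$ of type $\T$ with vertices $z_v^k$. Let $F_j$ be the set of triangles with exactly $j$ vertices in $A$. For a triangle in $F_2\cup F_3$, the angles at its vertices in $A$ have sum tending to $\pi$. For $f\in F_1$, the angle at its vertex in $A$ tends to $\ell(e_f)$, where $e_f$ is the opposite edge. The subcomplex spanned by $A$ has $(|F_2|+3|F_3|)/2$ edges. It is connected and is not the whole sphere, so its Euler characteristic $\chi$ is at most $1$. Summing the angles at the vertices of $A$ gives
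\[
\sum\nolimits_{f\in F_1}\ell(e_f)=2\pi|A|-\pi|F_2|-\pi|F_3|=2\pi\chi\le2\pi.
\]
In the dual graph, let $\Omega_0$ be the component of $F_0$ containing $f_0$, and let $\Omega_1$ consist of all the other triangles. The triangles meeting $A$ form a connected set, so $\Omega_1$ is connected too. Hence $\Omega_0$ and $\Omega_1$ are the two regions bounded by a circuit $\Gamma$. Its edges are among the $e_f$, so $\ell(\Gamma)\le2\pi$.

By \cn{n2}, one of the two regions, say $\Omega$, has area at most $2\pi$. Neither region is a single ideal triangle. By Lemma~\ref{L-small}, all triangles of $\Omega$ are finite and $\theta(v)<\pi$ for some $v\in\Gamma$. In particular $\ell<\pi$ on the edges of $\Gamma$.

\textbf{Step 2}, the edges dual to $\Gamma$. Let $e=uu'$ be an edge of $\Gamma$, with triangles $f=uu'w$ in $\Omega_1$ and $g=uu'w'$ in $\Omega_0$. Then $w\in A$. Orient the line $L_e^k=\Pi_u^k\cap\Pi_{u'}^k$ from $x_g^k$ to $x_f^k$. Its Euclidean unit direction $t^k$ is orthogonal to $z^k_u$ and $z^k_{u'}$, and $t^k\cdot z^k_w>0$. The limits $z_u,z_{u'},p$ are linearly independent, since $0<\ell(e)<\pi$. So the limit direction $t$ has $t\cdot p>0$. This means that $p$ is the forward ideal end of the limit line $L_e$.

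If $\Omega=\Omega_1$, then $x_f^k$ lies in the cap $B_w^k$, so $x_f^k\to p$. If $\Omega=\Omega_0$, we claim that the limit of $x_g^k$ is not $p$. Let $\nu^k$ be the forward unit tangent vector of $L_e^k$ at $x_g^k$, in the hyperboloid model. Then
\[
n^k_{w'}=\alpha_kn_u^k+\beta_kn^k_{u'}-\gamma_k\nu^k,
\]
where the coefficients converge and $\lim\gamma_k>0$, by Lemma~\ref{L-three}$(i)$. If $x_g^k\to p$, the time coordinate of $\nu^k$ tends to $+\infty$. Then $\cot r^k_{w'}\to-\infty$, contrary to $r_{w'}<\pi$.

\textbf{Step 3}, the contradiction. Let $e,e'$ be the edges of $\Gamma$ at $v$, and let $\eta>0$. Choose $y\in L_e$ and $y'\in L_{e'}$ on a common horosphere about $p$. Take them so near $p$ that the forward directions at $y,y'$ differ by less than $\eta$ after parallel transport. If $\Omega=\Omega_0$, also take them ahead of the limits of the corresponding vertices $x_g^k$. Approximate them by $y^k\in L_e^k$ and $y'^k\in L^k_{e'}$.

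The triangles of $\Omega$ at $v$ give a chain of consecutive vertices of the face in $\Pi_v^k$. By Step 2, for large $k$ the points $y^k,y'^k$ lie on the rays which leave the two ends of this chain along the edges dual to $e,e'$. Close the chain through $y^k$ and $y'^k$. The exterior angles along the chain have sum tending to $\theta(v)$, and those at $y^k,y'^k$ have sum at most $\pi+\eta$. Lemma~\ref{A-Fenchel} gives $\theta(v)\ge\pi-\eta$, which is false for small $\eta$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{P-closed}}]
Let $n_v$ be the limit normals, and define $K,K_f,N_f,C$ from them. Scale $x_f^k$ to Euclidean length one in $\R^4$, and let $x_f^k\to x_f$ and $y_e^k\to y_e$. These limits lie in $K$, and $\ip{x_f}o\le0$. We show that the limit pattern is convex.

\textbf{Step 1}, single vertices. If $f$ is ideal, \cn{x4} gives $q\in\HH$ with $\ip q\xi<0$, where $\xi$ is as in Lemma~\ref{L-three}$(ii)$. So $\xi$ is non-zero and future null. By Lemma~\ref{L-three}, the normals of every triangle $f$ are therefore independent, and $x_f$ spans their orthogonal complement. If $f$ is finite, $x_f\in\HH$. If $f$ is ideal, $x_f$ is a positive multiple of $\xi$, so $x_f\in N_f$. If $f$ is hyperideal, $x_f$ is spacelike and the proof of \eqref{E-pos} still applies.

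\textbf{Step 2}, coincident vertices. Suppose $x_f=x_g$ with $f\ne g$. Let $\zeta$ be a limit of the Euclidean unit vectors along $x_f^k-x_g^k$. It is Euclidean-orthogonal to $x_f$, so $\ip\zeta\cdot$ is not identically zero on $x_f^\perp$. This functional is non-negative on the normals of $f$ and non-positive on those of $g$. Hence $N_f\cap N_g=\emptyset$. By Step 1, $f$ and $g$ must both be finite.

Also $x_f=-x_g$ is impossible. Otherwise $x_f$ would be orthogonal to $o$ and to every normal. Then all the $x_h$ would be spacelike and equal to $\pm x_f$, so two hyperideal vertices would coincide.

\textbf{Step 3}, no edge collapses. Suppose $x_f=x_g$ for adjacent triangles $f=uva$ and $g=uvb$. Both are finite. As $uv$ is not flippable, we may assume that their polar angles $\alpha,\alpha'$ at $v$ have sum at least $\pi$. Project $n_a,n_u,n_b$ to the tangent plane of $\Pi_v$ at $x_f$. Since $N_f\cap N_g=\emptyset$, the projections of $n_a$ and $n_b$ lie on opposite sides of that of $n_u$, at angles $\alpha,\alpha'\in(0,\pi)$. The vectors having non-positive product with all three form at most a ray. So the cone $K\cap n_v^\perp$ has dimension at most two.

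If all triangles at $v$ are finite, the face of $Q^k$ in $\Pi^k_v$ then converges to a compact segment or a point. Its area tends to $0$, so $\sigma(v)=2\pi$, contrary to \cn{n1}. If a triangle $h$ at $v$ is not finite, let $h',h''$ be its neighbors around $v$. By Step 2, neither $x_{h'}$ nor $x_{h''}$ is proportional to $x_h$. They lie on different edges of $K_h$, so $x_h,x_{h'},x_{h''}$ are independent vectors of $K\cap n_v^\perp$. This is again a contradiction.

\textbf{Step 4}, the combinatorics. By Steps 2 and 3, the vertices of the three triangles adjacent to $f$ lie on the three edges of $K_f$, off the line $\R x_f$. Hence the normals span $\R^{3,1}$, the cone $K$ is pointed, and $K$ agrees with $K_f$ near $x_f$. So $x_f$ is a trivalent vertex with open normal cone $N_f$, and its neighbors are those three vertices. By Step 2 the $x_f$ are distinct. They are all the vertices of $K$, because the graph of a polytope is connected. The $x_f$ with $v\in f$ form a cycle in the facet $K\cap n_v^\perp$, so they are all its vertices. Thus $K$ is dual to $\T$.

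\textbf{Step 5}, convexity. We have $o\in C$, since $\ip{x_f}o\le0$ for all $f$. Each $y_e$ lies on the closed edge $x_fx_g$ dual to $e$. Suppose it is the endpoint $x_f$. Then either $f$ is finite, or $f$ is ideal and $\ip{x_f}{x_g}<0$ because $x_f\in N_f$. In both cases $x_f+tx_g\in\HH$ for small $t>0$. So the relative interior of every edge meets the closed ball.
\end{proof}

\subsection{The main result}

\begin{proof}[\textbf{Proof of sufficiency in Theorem~\ref{T-main}}]
For large $\lambda$ we have $\Theta_\lambda=0$. The packing of Theorem~\ref{A-Koebe} is convex by Lemma~\ref{L-crit}: take the points of tangency as the $y_e$, and note that the sum of the normals of a triangle is future timelike. Let $\lambda_*$ be the infimum of those $\lambda\ge1$ for which $\Theta_\mu$ is realized by a convex pattern for all $\mu\ge\lambda$. By Lemma~\ref{L-stretch}, $\Theta_{\lambda_*}$ is admissible. By Proposition~\ref{P-closed}, it is realized. Lemma~\ref{L-open} then forces $\lambda_*=1$.
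\end{proof}

\section{Linear conditions and regular patterns}\label{S-5}

\subsection{Whitehead circuits}

In this subsection we assume the hypotheses of Theorem~\ref{T-linear}.

\begin{lemma}\label{L-circ}
A circuit $\Gamma$ which does not bound a triangle has $\ell(\Gamma)\ge2\pi$. Equality is possible only for essential Whitehead circuits.
\end{lemma}

\begin{proof}
For prismatic circuits, and hence for $3$-circuits, this is \cn{a3}. Since $\ell\le\pi$, it follows that all $3$-circuits satisfy the strict triangle inequalities. For essential Whitehead circuits the claim is \cn{a2}. Suppose $\Gamma$ bounds $abc\cup acd$ and $bd$ is an edge. As $|V|>4$, we may assume that $abd$ is not a triangle of $\T$, and then $\ell(\Gamma)>\ell(abd)>2\pi$. Any other circuit has two consecutive edges in one triangle. Replacing them by the third edge gives a strictly shorter circuit which does not bound a triangle. We conclude by induction on the number of edges.
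\end{proof}

Recall that an embedded spherical polygon with all angles at most $\pi$ is convex. Its perimeter is at most $2\pi$, with equality only for a lune or a hemisphere.

\begin{lemma}\label{L-cone}
Condition \cn{n1} holds.
\end{lemma}

\begin{proof}
Suppose it fails at $v$. Let $\Gamma=u_1\cdots u_d$ be the link of $v$, and let $\alpha_i$ be the polar angle of $vu_iu_{i+1}$ at $v$. At most one $\alpha_i$ equals $\pi$. If necessary, enlarge the others, keeping them below $\pi$, until $\sum\alpha_i=2\pi$. Place $v$ at the north pole of $\Sp$, and $u_i$ at distance $\ell(vu_i)$ from it, with longitudes $\varphi_{i+1}=\varphi_i+\alpha_i$. The distance from $u_i$ to $u_{i+1}$ is at least $\ell(u_iu_{i+1})$, strictly so if $\alpha_i$ was enlarged. So the region $R$ south of the polygon $u_1\cdots u_d$ has perimeter at least $\ell(\Gamma)\ge2\pi$. If $d=3$, then $\ell(\Gamma)>2\pi$, which is impossible for three points of $\Sp$. Hence $d\ge4$.

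Call $u_i$ salient if the two northern triangles at $u_i$ are finite and their angles there have sum less than $\pi$. The quadrilateral $vu_{i-1}u_iu_{i+1}$ has perimeter at least $2\pi$ by Lemma~\ref{L-circ}. Therefore
\begin{equation}\label{E-sal}
u_i\text{ salient}\ \Longrightarrow\ \alpha_{i-1}+\alpha_i>\pi .
\end{equation}
If $vu_du_1$ is ideal, the other $\alpha_i$ have sum $\pi$, so no vertex is salient. Then $R$ is convex, with angles less than $\pi$ at the non-antipodal points $u_d,u_1$. Its perimeter is less than $2\pi$, a contradiction. So all triangles at $v$ are finite.

Write the polygon as $\cot r=h(\varphi)$, where $r$ is the distance from $v$. Then $h''+h=0$ between vertices, and the jump $\kappa_i$ of $h'$ at $\varphi_i$ is positive exactly when $u_i$ is salient. Integration by parts gives
\[
\sum\nolimits_i\kappa_i\sin(\varphi_i-\varphi_1)=0.
\]
Suppose $u_2$ is salient. By \eqref{E-sal}, $u_4,\dots,u_d$ are not salient, and the sine above is positive for $i=2$ and negative for $i\ge3$. Hence $\kappa_3>0$. By symmetry $\kappa_1>0$. Now \eqref{E-sal} gives $\alpha_d+\alpha_1+\alpha_2+\alpha_3>2\pi$, which is absurd.

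So $R$ is convex. It follows that $\ell(\Gamma)=2\pi$, no angle was enlarged, and $R$ is a lune or a hemisphere. By Lemma~\ref{L-circ}, $\Gamma$ is a Whitehead circuit, so $|V|=5$. Say $u_1u_3$ is an edge. The points $u_1,u_3$ are not antipodal, since the prismatic circuit $vu_1u_3$ is longer than $2\pi$. Hence $R$ has angle $\pi$ at both. The quadrilaterals $vu_4u_1u_2$ and $vu_2u_3u_4$ have perimeter at least $2\pi$, so their angles at $v$ are at least $\pi$, and thus equal $\pi$. Both are then lunes with tips $u_2,u_4$. So all three essential Whitehead circuits have length $2\pi$, contrary to \cn{a2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-linear}}]
By Lemma~\ref{L-circ} no edge is flippable, and \cn{n2} needs checking only for a Whitehead circuit of length $2\pi$. Its two triangles are finite by \cn{c1}. Multiply their sides by $\mu\in(0,1)$. The total area is continuous in $\mu$, is small for small $\mu$, and differs from $2\pi$ by Theorem~\ref{A-Bol}. So it is at most $2\pi$ at $\mu=1$. Together with Lemma~\ref{L-cone}, this shows that $\Theta$ is admissible. Now apply Theorems~\ref{T-main} and~\ref{T-rigid}, and Lemma~\ref{L-vertex}.
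\end{proof}

\subsection{Contact graphs}

\begin{lemma}\label{L-reg}
If $|V|>4$ and \cn{c1}, \cn{c3} hold, every regular pattern realizing $(\T,\Theta)$ is convex.
\end{lemma}

\begin{proof}
We use Lemma~\ref{L-crit}. Some two disks are disjoint, so $C$ contains a future timelike vector. No three disks cover $\Sp$, so a positive combination of three normals is never zero or past causal. By Lemma~\ref{L-three}$(iii)$, the caps of a $3$-circuit with $\sum\Theta(e)<\pi$ therefore have no common point. So three caps can meet only if they belong to a triangle of $\T$, and four caps never meet.

Let $L$ be the intersection of $\Pi_u\cap\Pi_v$ with the closed ball, where $uv$ is an edge with triangles $uva$ and $uvb$. Among the other caps only $B_a$ and $B_b$ can meet $L$, and they meet it in disjoint closed sets. Since $L$ is connected, it suffices to show $L\not\subset B_a$. If $uva$ is hyperideal, $B_a$ misses $L$. If it is finite, $\Pi_a$ crosses $L$ transversally in $\HH$. If it is ideal, $\xi$ is future null, so $\sin\Theta(uv)\ip y{n_a}=\ip y\xi<0$ for $y\in L\cap\HH$.
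\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-regular}}]
Uniqueness follows from Lemma~\ref{L-reg} and Theorem~\ref{T-rigid}. Existence is Theorem~\ref{T-Zhou}; see also Remark~\ref{R-recover}. For the two counterexamples, let $\T$ be the bipyramid with equator $a,b,c$ and apexes $u,v$.

To see that \cn{c3} is needed, let $D_a,D_b,D_c$ be the hemispheres $p_i\ge0$, and put $z=(1,1,1)/\sqrt3$. Let $D_v$ be the disk centered at $-z$ which is externally tangent to them. Let $D_u$ have center $z$ and radius $\pi/3$ or $2\pi/3$. In both cases $D_u$ meets the hemispheres at the angle $\arccos(-2/3)<3\pi/4$, so \cn{c1} holds.

To see that \cn{c1} is needed, work in $\hat{\mathbb C}$ and take
\[
D_a=\{\operatorname{Im}z\ge1\},\quad D_b=\{\operatorname{Im}z\le-1\},\quad D_c=\{|z|\le10\},\quad D_u=\{|z-1-100i|\ge103\}.
\]
Let $D_v$ be the unit disk centered at $11$ or at $-11$. The equator has angle sum $2\arccos(1/10)<\pi$, so \cn{c3} holds.

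In each example both patterns have the required contact graph and leave part of the sphere uncovered, so they are regular. They have the same angles and different values of $\ip{n_u}{n_v}$.
\end{proof}

\begin{remark}\label{R-recover}
Theorem~\ref{T-Zhou} itself follows from Theorem~\ref{T-linear}, by Zhou's observation on extra tangencies. Condition \cn{c2} gives \cn{a2}, and the combinatorial Lemma 2.1 of~\cite{Zhou} shows that \cn{c1}--\cn{c4} give \cn{a3}. So we have convex patterns for all $\Theta_\lambda$. Their Gram matrices are continuous in $\lambda$, by Lemma~\ref{L-open} and Theorem~\ref{T-rigid}. Since $Q$ has interior points, two disks are disjoint exactly when $\ip{n_u}{n_v}<-1$. This holds for all non-adjacent pairs when $\lambda$ is large.

Suppose it fails, and take the largest $\lambda$ where it does. Some non-adjacent disks $D_u,D_v$ then touch at $n_u+n_v$. This point is not in $P$, because non-adjacent faces of $P$ are disjoint. So $\ip{n_u+n_v}{n_w}>0$ for some $w$. Such a $w$ must be adjacent to both $u$ and $v$, and $\Theta_\lambda(uw)+\Theta_\lambda(wv)>\pi$. This contradicts \cn{c2}.

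For irreducibility, note that no four caps meet, as in Lemma~\ref{L-reg}; the timelike combinations are future directed because $Q\ne\emptyset$. Given a triangle $f=uvw$, consider the end of the chord $\Pi_u\cap\Pi_v$ in the direction of $x_f$. It lies in $D_w$ or is a corner of $f$, so it lies in no disk outside $f$. Nearby points outside $D_u\cup D_v$ are not covered by the disks other than $D_w$.
\end{remark}

\subsection{Sharpness}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-sharp}$(i)$}]
Let the two triangles be $abc$ and $acd$. Take the bipyramid with apexes $b,d$ and equator $a,c,w_1,\dots,w_m$, and put $\Theta=0$ on the new edges. All new triangles are hyperideal, so \cn{c1} and \cn{n1} hold and no other edge is flippable. A circuit through some $w_j$ is longer than $2\pi$. The remaining circuits bound parts of a convex quadrilateral, so \cn{n2} holds.

Suppose a convex pattern exists, and let $w=w_j$. All sides of the face in $\Pi_w$ are tangent to $\partial D_w$, so $\partial D_w\subset P$ and this circle enters no other disk. No other disk lies in $D_w$, by Lemma~\ref{L-crit}. Hence the interior of $D_w$ misses all the other disks.

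The diagonals of the convex quadrilateral cross, so its vertices satisfy $\beta b+\delta d=\alpha a+\gamma c$ in $\R^3$, with positive coefficients independent of $m$. Decompose $n_b$ and $n_d$ along the span of $n_a,n_c$ and its orthogonal complement. Comparing Gram matrices shows that
\[
\beta n_b+\delta n_d-\alpha n_a-\gamma n_c
\]
is a positive multiple of the sum of the two outward unit tangent vectors at the ends of the edge of $Q$ dual to $ac$. That sum is a positive multiple of the midpoint of the edge, so it lies in $K$. Taking the product with $n_w$ gives
\[
-\alpha\ip{n_w}{n_a}-\gamma\ip{n_w}{n_c}\le\beta+\delta.
\]
Both products are at most $-1$, so both are bounded independently of $m$. Also $\ip{n_w}{n_b}=-1$. Put $x_{abc}$ at $o$, so that $n_a,n_b,n_c$ form a fixed basis of $\R^3$. Then $1/\sin r_w$ is bounded independently of $m$. The disks $D_{w_j}$ have disjoint interiors, so $m$ is bounded.
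\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-sharp}$(ii)$}]
Put $A=(\cos a+\cos b)/2$, $B=(\cos b-\cos a)/2$ and $c=2\cos\frac a2\cos\frac b2$. Disjoint disks $D_u,D_v$ can be normalized to have normals $(\tan\theta,\pm\sec\theta,0,0)$, with $0<\theta<\pi/2$. The angles with $D_u,D_v$ then force
\[
n_{w_0}=(A\cot\theta,\,B\cos\theta,\,\zeta_0),\qquad n_{w_j}=(\cot\theta,\,0,\,\zeta_j)\quad(j\ge1),
\]
where the lengths of $\zeta_j\in\R^2\setminus\{0\}$ are fixed by $\ip nn=1$. The product of two of these normals decreases as the angle between their vectors $\zeta$ grows. For $i,j\ge1$ it equals $-1$ at the angle $2\theta$. For $w_0$ and $w_j$ it equals $-1$ at the angle $\psi\in(0,\pi)$ with
\[
|\zeta_0|\cos\psi=\sin\theta\,(A\cot^2\theta-1),\qquad|\zeta_0|\sin\psi=c\cos\theta .
\]
Thus $c\cot\psi=A\cot\theta-\tan\theta$.

A regular pattern is convex by Lemma~\ref{L-reg}. The vector $o$ is a multiple of $n_u+n_v$, so it is interior to $C$. Hence the centers span a geodesic triangulation of type $\T$ with $u,v$ at the poles. So $\psi+(m-1)\theta=\pi$, which means
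\begin{equation}\label{E-close}
A=\tan^2\theta-c\tan\theta\cot\big((m-1)\theta\big),\qquad0<\theta<\frac\pi{m-1}.
\end{equation}
The right side exceeds $-c/(m-1)$, by convexity of the tangent. It tends to this value at the left end of the interval and to $+\infty$ at the right end. So \eqref{E-close} has a solution exactly when \eqref{E-bip} holds.

Conversely, a solution defines normals with the required products along the edges. Since $A-c=(\cos\frac a2-\cos\frac b2)^2-1<0$, we have $\psi>\theta$. So non-adjacent normals have product less than $-1$. No two disks cover $\Sp$. Indeed, all except $D_{w_0}$ have radius less than $\pi/2$, and $D_{w_0}$ would have to contain $D_u$ or $D_v$, contrary to $a,b<\pi$. Thus the tangencies are external and non-adjacent disks are disjoint. The point $D_{w_1}\cap D_{w_2}$ lies in no third disk, so some points near it are uncovered. The pattern is therefore regular.
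\end{proof}

\section{Some questions}\label{S-6}

We have not decided which data with flippable edges are realized by convex patterns. Theorem~\ref{T-sharp} shows that no condition on the five angles at such an edge can guarantee existence. Is there a useful global criterion?

A second question concerns cell decompositions other than triangulations. Does Theorem~\ref{T-main} extend to polyhedra whose ideal and hyperideal vertices have any valence, as in~\cite{Rivin,BB}? Our use of congruent interstices depends on their being triangles. A related conjecture, phrased in terms of Whitehead pairs, appears in~\cite[Section 6]{Zhou2}; we make no claim about it.

Finally, the path $\Theta_\lambda$ suggests computing the pattern by continuation from a tangency packing. It would be interesting to bound the number of steps needed.

\section{Appendix}

We collect the classical results used above.

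\begin{theorem}[Koebe~\cite{Koebe}]\label{A-Koebe}
The $1$-skeleton of $\T$ is the contact graph of a family of disks on $\Sp$ with disjoint interiors.
\end{theorem}

The polar metric of a compact trivalent polyhedron in $\HH$ is obtained by gluing the spherical triangles with sides $\ell$ according to the dual triangulation.

\begin{theorem}[Rivin-Hodgson~\cite{RH}]\label{A-RH}
A compact convex trivalent polyhedron in $\HH$ is determined up to isometry by its labeled combinatorics and dihedral angles. Its polar metric has all cone angles greater than $2\pi$ and all closed geodesics longer than $2\pi$. Consequently this metric is \textup{CAT}$(1)$.
\end{theorem}

The first assertion is~\cite[Corollary 4.6]{RH}. For the last one, see~\cite[Chap.~II.5]{BH} or~\cite{CD}.

\begin{theorem}[Rivin~\cite{Rivin}]\label{A-Rivin}
Let $0<\Theta<\pi$. If every triangle has perimeter $2\pi$ and every other circuit has $\ell(\Gamma)>2\pi$, there is a convex ideal polyhedron dual to $\T$ with dihedral angles $\Theta$.
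\end{theorem}

\begin{theorem}[Dehn~\cite{Dehn}]\label{A-Dehn}
Let $q_v$ be the vertices of a convex simplicial $3$-polytope. If numbers $\omega_{uv}=\omega_{vu}$ on its edges satisfy $\sum_u\omega_{uv}(q_u-q_v)=0$ for every $v$, they all vanish.
\end{theorem}

\begin{theorem}[Reshetnyak~\cite{Resh}]\label{A-Resh}
For a closed curve of length less than $2\pi$ in a \textup{CAT}$(1)$ space, there is a $1$-Lipschitz map from a compact convex subset of an open hemisphere into the space whose restriction to the boundary parametrizes the curve.
\end{theorem}

\begin{theorem}[Bol, Alexandrov; see {\cite[\S2.2]{BZ}}]\label{A-Bol}
Let a disk be glued from spherical triangles, with cone angle at least $2\pi$ at each interior vertex. Its area $A$ and boundary length $L$ satisfy $L^2\ge A(4\pi-A)$. In particular, $L<2\pi$ implies $A\ne2\pi$.
\end{theorem}

\begin{lemma}[Fenchel's inequality for polygons]\label{A-Fenchel}
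The exterior angles of a closed geodesic polygon in $\HH$, taken in $[0,\pi]$, have sum at least $2\pi$.
\end{lemma}

\begin{proof}
After a perturbation, the $s$ vertices are distinct. Join one of them to all the others. Each inner angle is at most the sum of the angles of the resulting triangles at that vertex. So the inner angles have sum at most $(s-2)\pi$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Andreev} E. M. Andreev, \emph{On convex polyhedra in Lobachevskii spaces}, Mat. Sb. 81 (1970), 445--478.
\bibitem{BB} X. Bao, F. Bonahon, \emph{Hyperideal polyhedra in hyperbolic 3-space}, Bull. Soc. Math. France 130 (2002), 457--491.
\bibitem{Bowers} J. C. Bowers, \emph{A proof of the Koebe-Andre'ev-Thurston theorem via flow from tangency packings}, preprint, 2020.
\bibitem{BBL} J. C. Bowers, P. L. Bowers, C. O. R. Lutz, \emph{Rigidity of Koebe polyhedra and inversive distance circle packings}, arXiv:2601.22903.
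\bibitem{BBP} J. C. Bowers, P. L. Bowers, K. Pratt, \emph{Rigidity of circle polyhedra in the 2-sphere and of hyperideal polyhedra in hyperbolic 3-space}, Trans. Amer. Math. Soc. 371 (2019), 4215--4249.
\bibitem{BH} M. R. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{BZ} Yu. D. Burago, V. A. Zalgaller, \emph{Geometric inequalities}, Springer, 1988.
\bibitem{CD} R. Charney, M. Davis, \emph{The polar dual of a convex polyhedral set in hyperbolic space}, Michigan Math. J. 42 (1995), 479--510.
\bibitem{Dehn} M. Dehn, \emph{\"Uber die Starrheit konvexer Polyeder}, Math. Ann. 77 (1916), 466--473.
\bibitem{Diaz} R. D\'{\i}az, \emph{Non-convexity of the space of dihedral angles of hyperbolic polyhedra}, C. R. Acad. Sci. Paris S\'er. I Math. 325 (1997), 993--998.
\bibitem{GHZ} H. Ge, B. Hua, Z. Zhou, \emph{Circle patterns on surfaces of finite topological type}, arXiv:1909.03419.
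\bibitem{GJYZ} H. Ge, L. Jia, H. Yu, P. Zhou, \emph{Characterizations of infinite circle patterns and convex polyhedra in hyperbolic 3-space}, arXiv:2511.09368.
\bibitem{JLZ} Y.-P. Jiang, Q. Luo, Z. Zhou, \emph{Circle patterns on surfaces of finite topological type revisited}, Pacific J. Math. 306 (2020), 203--220.
\bibitem{Koebe} P. Koebe, \emph{Kontaktprobleme der konformen Abbildung}, Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl. 88 (1936), 141--164.
\bibitem{Resh} Yu. G. Reshetnyak, \emph{Inextensible mappings in a space of curvature no greater than $K$}, Siberian Math. J. 9 (1968), 683--689.
\bibitem{Rivin} I. Rivin, \emph{A characterization of ideal polyhedra in hyperbolic 3-space}, Ann. of Math. 143 (1996), 51--70.
\bibitem{RH} I. Rivin, C. D. Hodgson, \emph{A characterization of compact convex polyhedra in hyperbolic 3-space}, Invent. Math. 111 (1993), 77--111.
\bibitem{Schlenker} J.-M. Schlenker, \emph{M\'etriques sur les poly\`edres hyperboliques convexes}, J. Differential Geom. 48 (1998), 323--405.
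\bibitem{Thurston} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.
\bibitem{Zhou} Z. Zhou, \emph{Producing circle patterns via configurations}, arXiv:2010.13076.
\bibitem{Zhou2} Z. Zhou, \emph{Generalizing Andreev's Theorem via circle patterns}, arXiv:2308.14386.
\end{thebibliography}

\end{document}
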